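\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Contact non-squeezing at large scale via a minimax argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent
By work of Eliashberg, Kim and Polterovich (2006), Chiu (2017) and Fraser (2016), the prequantized ball of radius $R_1$ in $\R^{2n}\times S^1$ cannot be squeezed into the one of radius $R_2$ when $1\leq\pi R_2^2\leq\pi R_1^2$. We give a short proof of this theorem that uses only finite dimensional calculus and the Brouwer degree. A squeezing produces a path of contact Hamiltonians having no closed orbit of a certain period and winding number, while a minimax argument for a $\Z_k$-invariant function on a space of polygons shows that such an orbit must exist. The proof applies to squeezing by arbitrary compactly supported contactomorphisms.
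\end{abstract}

\maketitle

\section{Introduction}

Let $B^{2n}(R)$ be the open ball of radius $R$ centered at the origin of $\R^{2n}$. By Gromov's theorem \cite{Gromov}, it does not embed symplectically into any thinner cylinder $B^2(R')\times\R^{2n-2}$. Nothing of the kind holds in $\R^{2n+1}$ with the contact structure $\xi_0$ defined by
\[
\alpha_0=d\theta-\tfrac12\,(x\cdot dy-y\cdot dx)\,,\qquad x,y\in\R^n,\ \theta\in\R\,,
\]
since contact dilations shrink every bounded set at will. Eliashberg, Kim and Polterovich \cite{EKP} found that rigidity reappears when $\theta$ is taken in $S^1=\R/\Z$.

Write $\widehat{\mathcal U}=\mathcal U\times S^1$ for $\mathcal U\subset\R^{2n}$, and let $\mathcal V_1$ and $\mathcal V_2$ be bounded domains of $(\R^{2n}\times S^1,\xi_0)$. A \emph{contact squeezing} of $\mathcal V_1$ into $\mathcal V_2$ is an isotopy of contact embeddings of the closure $\overline{\mathcal V_1}$ that starts at the inclusion and ends with image in $\mathcal V_2$. A \emph{coarse contact squeezing} is a compactly supported contactomorphism of $\R^{2n}\times S^1$ that sends $\overline{\mathcal V_1}$ into $\mathcal V_2$. A contact squeezing gives a coarse one, by extending its Hamiltonian to a compactly supported function. The purpose of this article is to give an elementary proof of the following result.

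\begin{thm}[Contact non-squeezing at large scale]\label{theorem: main}
If $1\leq\pi R_2^2\leq\pi R_1^2$ then $\widehat{B^{2n}(R_1)}$ admits no coarse contact squeezing, and hence no contact squeezing, into $\widehat{B^{2n}(R_2)}$.
\end{thm}

When $[\pi R_2^2,\pi R_1^2]$ contains an integer this was proved in \cite{EKP} with holomorphic curves, and for isotopies it was reproved by Sandon \cite{San11} with generating functions and by Albers and Merry \cite{AM} with Rabinowitz Floer homology. It is also shown in \cite{EKP} that for $n>1$ and $\pi R_1^2<1$ squeezing is always possible. The remaining radii were treated by Chiu \cite{Chiu} with microlocal sheaves (see also \cite{Zhang}), by Fraser \cite{Fraser} with equivariant contact homology, which gives the coarse statement, and by Fraser, Sandon and Zhang \cite{FSZ} with equivariant generating function homology. A further approach by generating functions, due to Fraser and Traynor, is announced in \cite{FSZ}.

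The proofs in \cite{Chiu,Fraser,FSZ} attach $\Z_k$-equivariant homology groups to domains, establish their invariance and functoriality, and compute them for balls. We keep the cyclic symmetry but construct no invariant of domains. We use instead an existence theorem for closed orbits. By a Hamiltonian we mean a smooth function $G$ on $\R^{2n}\times S^1$. It determines a contact vector field $X_G$ by $\alpha_0(X_G)=G$. We call $k$\emph{-orbit} of $G$ a closed integral curve $\R/k\Z\to\R^{2n}\times S^1$ of $X_G$ that winds $k$ times around $S^1$. We denote by $a$ the function $\pi(|x|^2+|y|^2)$.

\begin{thm}[Existence of $k$-orbits]\label{theorem: orbits}
Let $k$ be a prime and $l$ an integer with $0<l\leq k$. Let $G_s$, $s\in[0,1]$, be a smooth family of Hamiltonians such that:
\begin{itemize}
\item[(i)] for some $a_0>0$ we have $G_s=c_s-\mu_s\,a$ on $\{a\geq a_0\}$, with constants $c_s<1$ and $\mu_s\geq0$;
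\item[(ii)] $G_0\geq1-\nu a$ everywhere, for some $\nu<l/k$;
\item[(iii)] $\mu_1>l/k$.
\end{itemize}
Then at least one of the $G_s$ has a $k$-orbit.
\end{thm}

The link with squeezing is an explicit construction.

\begin{prop}\label{proposition: family}
Let $k$ and $l$ be positive integers with $\pi R_2^2<k/l<\pi R_1^2$. If there is a coarse contact squeezing of $\widehat{B^{2n}(R_1)}$ into $\widehat{B^{2n}(R_2)}$ then there is a smooth family $G_s$ satisfying \textup{(i)}, \textup{(ii)} and \textup{(iii)} in which no $G_s$ has a $k$-orbit.
\end{prop}

These two statements imply Theorem \ref{theorem: main}. Indeed, by compactness a coarse contact squeezing of $\widehat{B^{2n}(R_1)}$ into $\widehat{B^{2n}(R_2)}$ remains one when $R_1$ is slightly increased, so we may assume that $1\leq\pi R_2^2<\pi R_1^2$. For a large prime $k$ the open interval with endpoints $k/\pi R_1^2$ and $k/\pi R_2^2$ has length greater than $1$, and so contains an integer $l$. Then $0<l<k$, and the family given by Proposition \ref{proposition: family} contradicts Theorem \ref{theorem: orbits}.

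To prove Theorem \ref{theorem: orbits} we replace loops by polygons, and write down an action function whose critical points of value $k$ are the closed solutions of an Euler scheme for $X_{G_s}$. This function is invariant under a cyclic shift of order $k$. We consider its minimax value over equivariant deformations of a large sphere in the space of Fourier modes $\leq l$. For $s=1$ this value is less than $k$, by (iii). For $s=0$ it is at least $k$, by (ii) and a Borsuk--Ulam lemma. It thus equals $k$ for some $s$, and we obtain a $k$-orbit by letting the time step go to zero. Since the action function is written directly in terms of the Hamiltonian, we need neither existence nor uniqueness theorems for generating functions, and no Maslov or Morse--Bott index is computed. The inequality $l\leq k$, which is where the large scale enters, is used to ensure that the shift has no non-zero fixed vector in the modes $1,\dots,l-1$.

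\begin{rmk}
Several ingredients are borrowed. The cyclic symmetry and the choice of the fraction $k/l$ come from \cite{Chiu,Fraser,FSZ}, and the invariance under conjugation of orbits with integral shift in $\theta$ is the mechanism of \cite{San11}. The closest earlier construction is that of \cite{FSZ}. Our polygons, whose edges all have the same defect in the Reeb direction, are a discrete version of the translated chains of that paper, and our weights $\tau_j$ correspond to its variables $e^{r_j}$. Polygonal action functions go back to Chaperon \cite{Chaperon84,Chaperon95}, and recovering the last coordinate from a recursion is the idea of the Herglotz variational principle, discretized in \cite{VBS}. Adding outside a ball a quadratic Hamiltonian that creates no relevant orbit is a device of Hofer and Zehnder \cite{HZ}. Equivariant minimax arguments are classical in Hamiltonian dynamics: see \cite{EH} for the group $S^1$ and \cite{Tarantello} for $\Z_k$.
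\end{rmk}

Section \ref{section: preliminaries} collects three elementary lemmas. In Section \ref{section: functions} we define the action function and compute its differential. In Section \ref{section: orbits} we prove Theorem \ref{theorem: orbits}, and in Section \ref{section: balls} we prove Proposition \ref{proposition: family}, which completes the proof of Theorem \ref{theorem: main}.

\section{Preliminaries}\label{section: preliminaries}

We use on $\R^{2n+1}$ the coordinates $q=y$, $p=x$ and $u=\theta+\frac12\,x\cdot y$, in which $\alpha_0=du-p\cdot dq$. We write $z=(q,p)$, so that $a=a(z)=\pi|z|^2$. Hamiltonians are regarded as functions on $\R^{2n+1}$ invariant under $T(z,u)=(z,u+1)$. The integral curves of $X_G$ are the solutions of
\begin{equation}\label{equation: flow}
\dot q=-\partial_pG\,,\qquad \dot p=\partial_qG+p\,\partial_uG\,,\qquad \dot u=G-p\cdot\partial_pG\,,
\end{equation}
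and $G$ has a $k$-orbit if and only if there is a solution $\gamma:[0,k]\to\R^{2n+1}$ with $\gamma(k)=T^k\gamma(0)$.

\begin{lemma}\label{lemma: radial}
A Hamiltonian of the form $g(a)$ has a $k$-orbit through a given point if and only if at this point $g(a)-ag'(a)=1$ and either $a=0$ or $kg'(a)\in\Z$.
\end{lemma}

\begin{proof}
Identify $z$ with $q+ip\in\mathbb{C}^n$. Then \eqref{equation: flow} becomes $\dot z=2\pi i\,g'(a)\,z$ and $\dot\theta=g(a)-ag'(a)$, and $a$ is constant along solutions.
\end{proof}

The next lemma is an instance of the usual commutator trick. It shows that for bounded domains the two notions of squeezing agree, a point left open in \cite{FSZ} and \cite{Uljarevic}.

\begin{lemma}\label{lemma: commutator}
Let $\psi$ be a compactly supported contactomorphism of $\R^{2n}\times S^1$ and $\mathcal K$ a compact subset. There is a compactly supported contact isotopy $\{\psi_s\}_{s\in[0,1]}$, starting at the identity, with $\psi_1=\psi$ on $\mathcal K$.
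\end{lemma}

\begin{proof}
For $\eta\in\R^n$ the maps $\sigma_s(q,p,u)=(q+s\eta,p,u)$ are contactomorphisms. Choose $\eta$ so large that $\sigma_1$ moves the support of $\psi$ off $\mathcal K$, and set $\psi_s=\psi\circ(\sigma_s\circ\psi^{-1}\circ\sigma_s^{-1})$.
\end{proof}

Our only topological input is the following form of the Borsuk--Ulam theorem. It is well known (see \cite[Chapter II]{tD} for the degree of equivariant maps), and we include the proof.

\begin{lemma}\label{lemma: BU}
Let $k$ be a prime, $W$ a finite dimensional orthogonal representation of $\Z_k$, $S$ a sphere centered at the origin of $W$, and $V\neq W$ an invariant subspace of dimension at least $2$. If a continuous equivariant map $g:S\to V$ satisfies $g(z)=z$ at all the fixed points of $\Z_k$ in $S\cap V$, then $g$ has a zero.
\end{lemma}

\begin{proof}
Suppose not. The sphere $\Sigma=S\cap V$ is contractible in $S$, so $g|_\Sigma:\Sigma\to V\smallsetminus\{0\}$ has degree $0$, whereas the inclusion has degree $1$. Consider the equivariant homotopy
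\[
\Phi:[0,1]\times\Sigma\to V\,,\qquad\Phi(t,z)=(1-t)z+tg(z)\,.
\]
Its zeros form a compact subset of the open set $\mathcal O$ where $0<t<1$ and $z$ is not a fixed point. As $k$ is prime, $\Z_k$ acts freely on $\mathcal O$, and equivariant maps $\mathcal O\to V$ are sections of the vector bundle $(\mathcal O\times V)/\Z_k\to\mathcal O/\Z_k$. By smoothing and transversality for sections, after an equivariant perturbation supported in a compact subset of $\mathcal O$ we may assume that $\Phi$ is smooth near its zeros and that these are non-degenerate. Their signed count is, up to sign, the difference of the two degrees, hence $\pm1$. But an element of $\Z_k$ preserves the orientation of $[0,1]\times\Sigma$ exactly when it preserves that of $V$. The zeros therefore come in orbits of $k$ points with the same sign, and the count is divisible by $k$, a contradiction.
\end{proof}

\section{\texorpdfstring{$\Z_k$}{Zk}-invariant functions detecting discrete \texorpdfstring{$k$}{k}-orbits}\label{section: functions}

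Fix integers $k,N\geq2$, and set $\eps=1/N$ and $M=kN$. Sums over $j$ always run from $1$ to $M$. Let $E$ be the space of $M$-periodic sequences $z=(z_j)_{j\in\Z}$ of points $z_j=(q_j,p_j)$ of $\R^{2n}$, with the norm $|z|^2=\sum_j|z_j|^2$. The shift $(z_j)\mapsto(z_{j+N})$ generates an orthogonal action of $\Z_k$ on $E$, which preserves the quadratic form
\[
Q(z)=\sum_jp_j\cdot(q_j-q_{j-1})\,.
\]

\begin{lemma}\label{lemma: Fourier}
The space $E$ is the orthogonal sum of non-zero invariant subspaces $E_m$, for the integers $m$ with $|m|\leq M/2$, such that
\[
Q(z)=\sum_m\sin\Big(\frac{\pi m}{M}\Big)\,|z^{(m)}|^2\,,
\]
where $z^{(m)}$ is the component of $z$ in $E_m$. The subspace $E_0$ consists of the constant sequences, and if $k$ does not divide $m$ then $\Z_k$ fixes no non-zero vector of $E_m$.
\end{lemma}

\begin{proof}
The space of $M$-periodic sequences in $\R^n$ is the orthogonal sum of the shift invariant subspaces
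\[
L_m=\big\{\,j\mapsto\eta\cos(2\pi mj/M)+\eta'\sin(2\pi mj/M)\;\big|\;\eta,\eta'\in\R^n\,\big\}\,,\qquad0\leq m\leq M/2\,.
\]
We have $Q(z)=\langle p,Dq\rangle$ with $(Dq)_j=q_j-q_{j-1}$, and $D^*D=4\sin^2(\pi m/M)$ on $L_m$. For $m>0$ we can thus write $D|_{L_m}=2\sin(\pi m/M)\,U_m$, where $U_m$ is an isometry of $L_m$ commuting with shifts. The formula for $Q$ then holds with $E_0=L_0\times L_0$ and $E_{\pm m}=\{(q,\pm U_mq)\mid q\in L_m\}$. Finally, the eigenvalues of the shift by $N$ on $L_m$ are $e^{\pm2\pi im/k}$.
\end{proof}

We write $E_{\leq l}=\bigoplus_{m\leq l}E_m$, and define $E_{<l}$ and $E_{\geq l}$ in the same way.

For the rest of this section $G_s$, $s\in[0,1]$, is a smooth family of Hamiltonians such that every $G_s$ is constant outside a compact set independent of $s$, and $\eps\,|\partial_uG_s|\leq\frac12$. Given $z\in E$ and an $M$-periodic sequence $v=(v_j)$ of real numbers, we set
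\[
u_j=v_j+j\eps\,,\qquad P_j=(z_j,u_j)\,.
\]
Then $P_{j+M}=T^kP_j$, so the $P_j$ are the vertices of a closed polygon in $\R^{2n}\times S^1$ that winds $k$ times around $S^1$. We define the \emph{defect} of its $j$-th edge by
\[
e_j=\eps\,G_s(P_j)+p_{j+1}\cdot(q_{j+1}-q_j)-(u_{j+1}-u_j)\,.
\]
This is a discrete version of $G_s(\gamma)-\alpha_0(\dot\gamma)$, and is $M$-periodic in $j$. We also set
\[
\lambda_j=1+\eps\,\partial_uG_s(P_j)\in[\tfrac12,\tfrac32]\,.
\]
We will use twice the following observation.

\begin{lemma}\label{lemma: sign}
If a periodic sequence of real numbers satisfies $\xi_{j+1}=\lambda_j\xi_j+t$ for all $j$, with $\lambda_j>0$ and $t\in\R$, then its terms are all positive, all negative or all zero.
\end{lemma}

\begin{proof}
Changing all signs if necessary, assume that $t\geq0$. If one term is positive then so are the following ones, hence all by periodicity. If none is positive and one is zero then the next one equals $t$, so $t=0$ and all terms vanish.
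\end{proof}

\begin{prop}\label{proposition: polygon}
For every $(s,z,\vartheta)\in[0,1]\times E\times\R$ there is a unique $v$ with $\sum_jv_j=\vartheta$ and $e_1=\dots=e_M$. It depends smoothly on $(s,z,\vartheta)$.
\end{prop}

\begin{proof}
For fixed $s$ and $z$ consider the map
\[
\Psi:\R^M\times\R\to\R^M\times\R\,,\qquad\Psi(v,t)=\Big(e_1-t,\dots,e_M-t,\sum_jv_j\Big)\,.
\]
Its differential sends $(\xi,t)$ to $\big((\lambda_j\xi_j-\xi_{j+1}-t)_j\,,\sum_j\xi_j\big)$, and so is invertible by Lemma \ref{lemma: sign}. Since $G_s$ is bounded, $\Psi$ differs by a bounded map from the linear isomorphism given by the same formula with all $\lambda_j=1$. Thus $\Psi$ is a proper local diffeomorphism, hence a covering of $\R^{M+1}$, hence a diffeomorphism. The required $v$ is given by $(v,t)=\Psi^{-1}(0,\vartheta)$, and is smooth in $(s,z,\vartheta)$ by the implicit function theorem.
\end{proof}

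From now on $(P_j)$ is the polygon associated to $(s,z,\vartheta)$ by Proposition \ref{proposition: polygon}. We define the \emph{action function}
\begin{equation}\label{equation: action}
\A_s:E\times\R\to\R\,,\qquad\A_s(z,\vartheta)=Q(z)+\eps\sum_jG_s(P_j)\,.
\end{equation}
Summing the defects gives
\begin{equation}\label{equation: defect}
e_j=\frac{\A_s-k}{M}\qquad\text{for all }j\,.
\end{equation}
Shifting $z$ and $v$ by $N$ replaces $P_j$ by $T^{-1}P_{j+N}$ and $e_j$ by $e_{j+N}$, while adding $1$ to every $v_j$ replaces $P_j$ by $TP_j$. By the uniqueness in Proposition \ref{proposition: polygon}, $\A_s$ is thus invariant under $\Z_k$, acting trivially on $\vartheta$, and is $M$-periodic in $\vartheta$.

\begin{prop}\label{proposition: differential}
At every $(s,z,\vartheta)$ there is an $M$-periodic sequence of weights $\tau_j$, with $\sum_j\tau_j=M$ and bounded below by a positive constant depending only on $M$, such that for all $j$
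\begin{align}
\partial_\vartheta\A_s&=\lambda_j\tau_j-\tau_{j-1}\,,\label{equation: d theta}\\
\partial_{p_j}\A_s&=\eps\tau_j\,\partial_pG_s(P_j)+\tau_{j-1}(q_j-q_{j-1})\,,\label{equation: d p}\\
\partial_{q_j}\A_s&=\eps\tau_j\,\partial_qG_s(P_j)+\tau_{j-1}p_j-\tau_jp_{j+1}\,.\label{equation: d q}
\end{align}
Moreover, $|\partial_s\A_s|\leq k\sup|\partial_sG_s|$.
\end{prop}

\begin{proof}
Consider the $M+1$ linear equations $\lambda_j\tau_j-\tau_{j-1}=\kappa$ and $\sum_j\tau_j=M$ in the unknowns $(\tau,\kappa)$. By Lemma \ref{lemma: sign}, with the order of the indices reversed, the associated homogeneous system has only the zero solution. Hence there is a unique solution, and by the same lemma its $\tau_j$ are positive. They depend continuously on $(\lambda_j)\in[\frac12,\frac32]^M$, which gives the lower bound.

By \eqref{equation: defect}, at the given point the differential of $\A$ in the variables $(s,z,\vartheta)$ is $\sum_j\tau_j\,de_j$. Expand this sum in terms of $ds$, $dq_j$, $dp_j$ and $dv_j$. The coefficient of each $dv_j$ is $\lambda_j\tau_j-\tau_{j-1}=\kappa$, so these terms add up to $\kappa\,d\vartheta$. The coefficients of $dp_j$ and $dq_j$ are the right hand sides of \eqref{equation: d p} and \eqref{equation: d q}. The coefficient of $ds$ is $\eps\sum_j\tau_j\,\partial_sG_s(P_j)$, and $\eps\sum_j\tau_j=k$.
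\end{proof}

At a critical point of $\A_s$ with value $k$ we have $\tau_{j-1}=\lambda_j\tau_j$ by \eqref{equation: d theta}, and $e_j=0$ by \eqref{equation: defect}. With \eqref{equation: d p} and \eqref{equation: d q} this gives
\begin{equation}\label{equation: scheme}
\begin{cases}
q_{j+1}-q_j=-\eps\,\lambda_{j+1}^{-1}\,\partial_pG_s(P_{j+1})\\[2pt]
p_{j+1}-p_j=\eps\,\big(\partial_qG_s(P_j)+p_j\,\partial_uG_s(P_j)\big)\\[2pt]
u_{j+1}-u_j=\eps\,G_s(P_j)+p_{j+1}\cdot(q_{j+1}-q_j)\,,
\end{cases}
\end{equation}
which is an Euler scheme for \eqref{equation: flow}. We end the section with the Palais--Smale condition at the level $k$.

\begin{lemma}\label{lemma: PS}
Fix $s$, and suppose that the value $G_\infty$ of $G_s$ at infinity is less than $1$. If there is a sequence of points along which $\A_s\to k$ and $\nabla\A_s\to0$, then $k$ is a critical value of $\A_s$.
\end{lemma}

\begin{proof}
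By periodicity we may assume that $\vartheta\in[0,M]$, and it is enough to show that $z$ stays bounded along the sequence. The derivatives of $G_s$ are bounded, so by \eqref{equation: d p} and \eqref{equation: d q} the quantities $q_j-q_{j-1}$ and $\tau_{j-1}p_j-\tau_jp_{j+1}$ are bounded. The weights being bounded above and below, we get $\max_j|z_j|\leq C\,(1+\min_j|z_j|)$ for some constant $C$. If $|z|\to\infty$ along a subsequence then all the $z_j$ go to infinity, and near the points of this subsequence we eventually have $\A_s=Q+kG_\infty$. Then $\nabla Q\to0$, which for a quadratic form implies $Q\to0$. Thus $\A_s\to kG_\infty<k$, a contradiction.
\end{proof}

\section{Existence of \texorpdfstring{$k$}{k}-orbits}\label{section: orbits}

Let $k$, $l$ and $G_s$ be as in Theorem \ref{theorem: orbits}. In order to apply Section \ref{section: functions} we make the Hamiltonians constant far away. For $b>a_0$ choose a smooth concave function $\chi:[0,\infty)\to[0,\infty)$ with $\chi(a)=a$ for $a\leq b$ and $\chi$ constant for large $a$. Then $0\leq\chi'\leq1$ and $a\chi'(a)\leq\chi(a)\leq a$. Define
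\[
G_s^b=G_s\ \text{ on }\{a\leq b\}\,,\qquad G_s^b=c_s-\mu_s\,\chi(a)\ \text{ on }\{a\geq a_0\}\,.
\]
Thus $G_s^b\geq G_s$ everywhere and $G_s^b\leq c_s<1$ on $\{a\geq a_0\}$. There is a constant $C$, independent of $s$ and $b$, such that
\begin{equation}\label{equation: bounds}
G_s^b\leq C\,,\qquad G_1\leq C-\mu_1a\,,\qquad|\partial_uG_s^b|\leq C\,,\qquad|\partial_zG_s^b|\leq C\,(1+|z|)\,.
\end{equation}
For $N\geq\max\{2,2C\}$ the family $G_s^b$ has an action function $\A_s^b$ on $E\times\R$.

\begin{prop}\label{proposition: minimax}
For every large enough $N$ there are $b\geq N$ and $s\in[0,1]$ such that $k$ is a critical value of $\A_s^b$.
\end{prop}

\begin{proof}
We have $\eps\sum_ja(z_j)=\frac{\pi k}{M}\,|z|^2$. Take $N$ so large that $\sin(\pi l/M)\geq\pi k\nu/M$, which is possible since $k\nu<l$. Lemma \ref{lemma: Fourier} then gives
\begin{equation}\label{equation: Q}
Q(z)\leq\frac lk\,\eps\sum_ja(z_j)\ \text{ on }E_{\leq l}\,,\qquad Q(z)\geq\nu\,\eps\sum_ja(z_j)\ \text{ on }E_{\geq l}\,.
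\end{equation}
Let $S$ be the sphere of radius $\rho$ centered at the origin of $E_{\leq l}$, and let $S_0=S\cap E_{\leq0}$.

We first show that if $\rho$ is large enough then, for all $s$ and $b$,
\begin{equation}\label{equation: boundary}
\A_s^b<k\quad\text{on }S_0\times\R\,.
\end{equation}
Write $z\in S_0$ as $z^0+z^-$ with $z^0\in E_0$ and $z^-\in E_{<0}$. By \eqref{equation: action} and \eqref{equation: bounds} we have $\A_s^b\leq kC-\sin(\pi/M)\,|z^-|^2$, which is less than $k$ once $|z^-|$ exceeds some $\rho_0$ independent of $\rho$, $s$ and $b$. If instead $|z^-|\leq\rho_0$ and $\rho$ is large then $z^0$ is a large constant sequence, so $a(z_j)\geq a_0$ for all $j$, and $\A_s^b\leq Q(z)+kc_s<k$. This proves \eqref{equation: boundary}.

By (iii) we may also take $\rho$ so large that $kC-(\mu_1-l/k)\,\pi\eps\rho^2<k$. Fix such a $\rho$, and then fix $b>\max\{a_0,N,\pi\rho^2\}$. For $z\in S$ all the $z_j$ lie in $\{a\leq b\}$, so \eqref{equation: bounds} and \eqref{equation: Q} give
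\begin{equation}\label{equation: upper}
\A_1^b\leq kC-(\mu_1-l/k)\,\pi\eps\rho^2<k\quad\text{on }S\times\R\,.
\end{equation}
On the other hand, from $G_0^b\geq G_0\geq1-\nu a$ and \eqref{equation: Q} we get
\begin{equation}\label{equation: lower}
\A_0^b\geq k\quad\text{on }E_{\geq l}\times\R\,.
\end{equation}

Let $\Gamma$ be the set of continuous equivariant maps $f:S\to E\times\R$ with $f(z)=(z,0)$ for $z\in S_0$, and define
\[
\mathfrak m(s)=\inf_{f\in\Gamma}\;\max_S\;\A_s^b\circ f\,.
\]
This number is finite because of the condition on $S_0$, and it depends continuously on $s$ by the last statement of Proposition \ref{proposition: differential}. The map $z\mapsto(z,0)$ and \eqref{equation: upper} show that $\mathfrak m(1)<k$. We claim that $\mathfrak m(0)\geq k$. Given $f\in\Gamma$, let $g:S\to E_{<l}$ be its composition with the orthogonal projection to $E_{<l}$. Since $l\leq k$, by Lemma \ref{lemma: Fourier} all the fixed points of $\Z_k$ in $S\cap E_{<l}$ belong to $S_0$, where $g(z)=z$. By Lemma \ref{lemma: BU}, with $W=E_{\leq l}$ and $V=E_{<l}$, the map $g$ has a zero. This means that $f(S)$ meets $E_{\geq l}\times\R$, and the claim follows from \eqref{equation: lower}.

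Hence $\mathfrak m(s)=k$ for some $s$. Suppose that $k$ is not a critical value of $\A=\A_s^b$. By Lemma \ref{lemma: PS} and \eqref{equation: boundary} there is $\delta>0$ such that $|\nabla\A|\geq\delta$ on $\{|\A-k|\leq2\delta\}$ and $\A<k-2\delta$ on $S_0\times\{0\}$. Let $\beta:\R\to[0,1]$ be a smooth function supported in $(k-2\delta,k+2\delta)$ and equal to $1$ on $[k-\delta,k+\delta]$. The vector field $-\beta(\A)\,\nabla\A/|\nabla\A|^2$ is bounded and $\Z_k$-invariant. Its flow at time $2\delta$ is equivariant, fixes $S_0\times\{0\}$ pointwise, and maps $\{\A\leq k+\delta\}$ into $\{\A\leq k-\delta\}$. Composing it with an $f\in\Gamma$ such that $\max\A\circ f\leq k+\delta$, we obtain $\mathfrak m(s)\leq k-\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: orbits}]
For each large $N$ take $b=b_N\geq N$, $s=s_N$ and a critical point of $\A_s^b$ of value $k$ as in Proposition \ref{proposition: minimax}. Its polygon $(P_j)$ solves \eqref{equation: scheme} for the Hamiltonian $G_s^b$.

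At least one vertex lies in $\{a\leq a_0\}$. Otherwise, near the critical point we would have
\[
\A_s^b=Q(z)+\eps\sum_jg(a_j)\,,\qquad\text{where }g=c_s-\mu_s\chi\ \text{ and }\ a_j=a(z_j)\,.
\]
Differentiating along $t\mapsto\sqrt t\,z$ at $t=1$ would give $Q(z)+\eps\sum_ja_j\,g'(a_j)=0$, and so
\[
k=\eps\sum_j\big(g(a_j)-a_j\,g'(a_j)\big)=kc_s-\eps\mu_s\sum_j\big(\chi(a_j)-a_j\,\chi'(a_j)\big)\leq kc_s<k\,.
\]

By \eqref{equation: scheme} and \eqref{equation: bounds} we have $|z_{j+1}-z_j|\leq C'\eps\,(2+|z_j|+|z_{j+1}|)$ with $C'$ independent of $N$. For large $N$ it follows that
\[
1+|z_{j+1}|\leq\frac{1+C'\eps}{1-C'\eps}\,\big(1+|z_j|\big)\,.
\]
Starting from a vertex in $\{a\leq a_0\}$ and iterating at most $M=k/\eps$ times, we see that all the $z_j$ lie in a ball independent of $N$. Since $b_N\to\infty$, for large $N$ we have $G_s^b=G_s$ over a neighborhood of this ball. Now \eqref{equation: scheme} gives first $P_{j+1}-P_j=O(\eps)$ and then, comparing with \eqref{equation: flow},
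\[
P_{j+1}-P_j=\eps\,X_{G_{s_N}}(P_j)+O(\eps^2)\,,
\]
uniformly in $j$ and $N$.

After applying a power of $T$ we may assume that $u_0\in[0,1]$. The piecewise linear curves $\gamma_N:[0,k]\to\R^{2n+1}$ with $\gamma_N(j\eps)=P_j$ are then uniformly bounded and uniformly Lipschitz, and satisfy
\[
\gamma_N(k)=T^k\gamma_N(0)\,,\qquad\gamma_N(t)=\gamma_N(0)+\int_0^tX_{G_{s_N}}\big(\gamma_N(t')\big)\,dt'+O(\eps)\,.
\]
By the Arzel\`a--Ascoli theorem, along a subsequence $s_N$ converges to some $s_\infty$ and $\gamma_N$ converges uniformly to an integral curve $\gamma$ of $X_{G_{s_\infty}}$ with $\gamma(k)=T^k\gamma(0)$.
\end{proof}

\section{Calculations for balls}\label{section: balls}

It remains to construct the family of Hamiltonians associated to a squeezing.

\begin{proof}[Proof of Proposition \ref{proposition: family}]
Set $A_i=\pi R_i^2$, and choose real numbers $\nu$, $\mu$ and $c$ with
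\[
\frac1{A_1}<\nu<\frac lk<\mu<\frac1{A_2}\,,\qquad k\nu\notin\Z\,,\qquad\mu A_2<c<1\,.
\]
The convex functions
\[
\max\{2-3\nu a\,,\,1-\nu a\,,\,0\}\qquad\text{and}\qquad\max\{0\,,\,\mu a-c\}
\]
of $a\in\R$ have corners at $1/(2\nu)$ and $1/\nu<A_1$, and at $c/\mu>A_2$, respectively. Let $h$ and $K$ be their convolutions with an even non-negative bump function of integral $1$ and very small support. These are smooth convex functions, at least as large as the original ones and equal to them except near the corners. In particular $h\geq1-\nu a$, the Hamiltonian $H=h(a)$ has compact support in $\{a<A_1\}$, and $K(a)$ is supported in $\{a>A_2\}$.

The Hamiltonian $H$ has no $k$-orbit. Indeed, on $[0,\infty)$ the function $h-ah'$ has derivative $-ah''\leq0$. It equals $2$ at $a=0$, and equals $1$ on a segment where $h'=-\nu$. The set where it equals $1$ is thus an interval, not containing $0$, on which $h''=0$ and so $h'=-\nu$. As $k\nu\notin\Z$, the claim follows from Lemma \ref{lemma: radial}.

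For $t\in[0,1]$ the Hamiltonian $-tK(a)$ has no $k$-orbit either. Indeed, $aK'-K$ is non-decreasing on $[0,\infty)$ and equals $c$ for large $a$. For $g=-tK$ we thus have $g-ag'\leq tc<1$, and Lemma \ref{lemma: radial} applies again.

By the hypothesis and Lemma \ref{lemma: commutator} there is a compactly supported contact isotopy $\{\psi_s\}$, starting at the identity, such that $\psi_1$ maps $\{a\leq A_1\}$ into $\{a<A_2\}$. After a reparametrization we may assume that $\psi_s=\psi_1$ for $s\geq\frac12$. Let $H_s$ be the Hamiltonian of the contact vector field $(\psi_s)_*X_H$. Its closed orbits are the images under $\psi_s$ of those of $H$, with the same periods and winding numbers, so $H_s$ has no $k$-orbit. Take a smooth function $\beta:[0,1]\to[0,1]$ that vanishes on $[0,\frac12]$ and has $\beta(1)=1$, and define
\[
G_s=H_s-\beta(s)\,K(a)\,.
\]
Condition (i) holds with $c_s=\beta(s)\,c$ and $\mu_s=\beta(s)\,\mu$, condition (ii) holds since $G_0=H\geq1-\nu a$, and condition (iii) holds since $\mu_1=\mu>l/k$.

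For every $s$ the two summands of $G_s$ have disjoint supports: for $s\leq\frac12$ the second one vanishes, and for $s\geq\frac12$ the first one is supported in $\{a<A_2\}$ and the second in $\{a>A_2\}$. Every orbit of $G_s$ is therefore an orbit of $H_s$ or of $-\beta(s)K(a)$, and so $G_s$ has no $k$-orbit.
\end{proof}

\end{document}
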